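\documentclass[11pt,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{Lem}[theorem]{Lemma}
\newtheorem{Def}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Leb}{Leb}

\subjclass[2020]{Primary 60B15; Secondary 22E40, 37A17}

\title[Transient random walks on homogeneous spaces]{Transient random walks on homogeneous spaces: all non-uniform lattices and nearly polynomial tails}
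\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
P\'eneau and Sert constructed a transient Zariski-dense random walk on $\SL_d(\R)/\SL_d(\Z)$. We construct a transient walk of full support on $G/\Lambda$ for every non-uniform lattice $\Lambda$ in a connected Lie group $G$. It diverges from a set of points of full Hausdorff dimension. On the space of lattices, we show that transience is compatible with a finite moment of order $\exp((\log t)^\theta)$ in $t=\log\|g\|$ for all $\theta<1$, which is the optimal range. We also obtain full escape of mass under any subpolynomial moment, and full escape along a subsequence under any moment weaker than the first.
\end{abstract}

\maketitle

\section{Introduction}

Fix a connected Lie group $G$ and a lattice $\Lambda<G$, and write $X=G/\Lambda$. Given a probability measure $\mu$ on $G$ and independent elements $\gamma_1,\gamma_2,\dots$ of law $\mu$, the \emph{random walk} issued from $x\in X$ is the sequence $\gamma_n\cdots\gamma_1x$. Its law at time $n$ is $\mu^{*n}*\delta_x$. The walk is \emph{recurrent in law} if these laws form a tight family for each $x$. It has \emph{full escape of mass} from $x$ if $\mu^{*n}*\delta_x(K)\to0$ for all compact $K\subset X$. We call it \emph{transient} from $x$ if, almost surely, both $\gamma_n\cdots\gamma_1x$ and $\gamma_1\cdots\gamma_nx$ tend to infinity in $X$; this implies full escape of mass. For linear $G$, the measure $\mu$ is \emph{Zariski-dense} if its support generates a Zariski-dense semigroup.

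The main example is the space $X_d=\SL_d(\R)/\SL_d(\Z)$ of unimodular lattices in $\R^d$. We refer to the points of the orbit $\SL_d(\Q)\cdot\Z^d$ as \emph{rational lattices}. A \emph{gauge} is a non-decreasing function $\varphi:[0,\infty)\to[0,\infty)$, and the \emph{$\varphi$-moment} of a measure $\mu$ on $\SL_d(\R)$ is $\int\varphi(\log\|g\|)\,d\mu(g)$. For $\varphi(t)=t^p$ this is the \emph{$L^p$-moment}.

Zariski-dense walks on $X_d$ are recurrent in law under an exponential moment, by Eskin--Margulis \cite{EM} (see \cite{BQ} for extensions), and under an $L^1$-moment, by B\'enard--de Saxc\'e \cite[Theorem A]{BS}. It was suggested in \cite{Ben,BS} that no moment is needed. P\'eneau and Sert \cite[Theorem 1.1]{PS} disproved this by exhibiting a Zariski-dense walk on $X_d$ which is transient from $\Z^d$. In their example, the probability that $\log\|g\|$ exceeds $t$ is of order $(\log t)^{-1/2}$. Our first result shows that far lighter tails are possible. We put $\varphi_\theta(t)=\exp\big((\log(1+t))^\theta\big)$.

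\begin{theorem}[Transience with nearly polynomial tails]\label{th:as}
Let $d\ge2$. There are a symmetric Zariski-dense probability measure $\mu$ on $\SL_d(\R)$ and a constant $C>0$ such that the walk on $X_d$ is transient from every rational lattice and, for all large $t$,
\begin{equation}\label{eq:tail}
\mu\{g:\log\|g\|>t\}\le t^{-\exp(-C\sqrt{\log\log t})}.
\end{equation}
In particular, $\mu$ has finite $\varphi_\theta$-moment for every $\theta\in(0,1)$.
\end{theorem}

The range of $\theta$ is optimal, because $\varphi_1(t)=1+t$ is covered by \cite{BS}. The proof in \cite{PS} uses laws with \emph{heavy records}, for which the largest of the first $n$ samples is almost surely asymptotic to their sum. No such law has a finite $\varphi_{1/2}$-moment (Remark \ref{rem:pruitt}), so a different source of short vectors is needed. Ours is a congruence condition: a product of polynomial matrices whose determinant has degree not divisible by $d$ gives a lattice with a short vector when evaluated at a large integer. This works even when many large steps have comparable sizes.

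For each $p<1$, \cite[Theorem 1.2]{PS} provides a walk with finite $L^p$-moment that loses some positive proportion of its mass. Its authors ask whether an $L^p$-moment is compatible with full escape of mass. \emph{We do not settle this question for any fixed $p\in(0,1)$.} The next two results show that the answer is positive as soon as one slightly weakens either the moment or the conclusion.

\begin{theorem}[Escape of mass at all large times]\label{th:law}
Let $d\ge2$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Let $\varphi$ be a gauge with $\varphi(t)=O(t^\eps)$ as $t\to\infty$, for every $\eps>0$. Some symmetric Zariski-dense $\mu$ with finite $\varphi$-moment has full escape of mass from every rational lattice.
\item For every sufficiently small $p>0$, some symmetric Zariski-dense $\mu$ with finite $L^p$-moment satisfies, for all rational $x$ and all compact $K\subset X_d$,
\[
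\limsup_{n\to\infty}\mu^{*n}*\delta_x(K)\le\exp\big(-(\log p)^2/50\big).
\]
\end{enumerate}
\end{theorem}

\begin{theorem}[Escape of mass just below the first moment]\label{th:sublinear}
Let $d\ge2$ and let $\varphi$ be a gauge with $\liminf_{t\to\infty}\varphi(t)/t=0$. There are a symmetric Zariski-dense $\mu$ with finite $\varphi$-moment and integers $T_j\to\infty$ such that, for all rational $x$ and all compact $K\subset X_d$, we have $\mu^{*T_j}*\delta_x(K)\to0$ and, almost surely,
\[
\frac1{T_j}\#\{n\le T_j:\gamma_n\cdots\gamma_1x\in K\}\longrightarrow0 .
\]
\end{theorem}

Together with \cite{BS}, this shows that a finite $\varphi$-moment guarantees recurrence in law if and only if $\liminf\varphi(t)/t>0$. For every other gauge, all of the mass can be lost along a subsequence.

\bigskip

We now leave the space of lattices. The examples of \cite{PS} are built from elements of the commensurator $\SL_d(\Q)$ and from very small perturbations of them. This includes the example of \cite[Theorem 1.4]{PS}, which has uncountably many divergent points. Their construction has no direct analogue for a non-arithmetic lattice. Our last result removes every restriction on the lattice, and makes the set of divergent points as large as it can be. Recall that a \emph{dimension function} is a continuous increasing $\psi:[0,\infty)\to[0,\infty)$ with $\psi(0)=0$. We write $\mathcal H^\psi$ for the associated Hausdorff measure, with respect to a fixed Riemannian metric on $X$.

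\begin{theorem}[All non-uniform lattices]\label{th:general}
Let $\Lambda$ be a non-uniform lattice in a connected Lie group $G$, and let $X=G/\Lambda$. Let $\psi$ be a dimension function with $\psi(r)/r^{\dim X}\to\infty$ as $r\to0$. There are a symmetric non-atomic probability measure $\mu$ with support $G$ and a $\sigma$-compact set $S\subset X$ such that:
\begin{enumerate}[label=\textup{(\roman*)}]
\item almost surely, for all $x\in S$, both $\gamma_n\cdots\gamma_1x$ and $\gamma_1\cdots\gamma_nx$ tend to infinity;
\item $\mathcal H^\psi(S\cap O)=\infty$ for every non-empty open set $O\subset X$.
\end{enumerate}
In particular, $S$ can be taken to have Hausdorff dimension $\dim X$ in every non-empty open set.
\end{theorem}

The last assertion is the case where $\psi(r)=r^{\dim X}\log(1/r)$ near $0$. The theorem implies that a lattice is uniform if and only if every walk of full support is recurrent in law. It also fails for $\psi(r)=r^{\dim X}$. Indeed, the Haar probability measure $\vol$ on $X$ satisfies $\int\mu^{*n}*\delta_x(K)\,d\vol(x)=\vol(K)$, so (i) forces $\vol(S)\le1-\vol(K)$ for every compact $K$, that is, $\vol(S)=0$. We claim no moment bound in Theorem \ref{th:general}.

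\bigskip

Three ideas come from \cite{PS}: adding rare diagonal steps to a fixed Zariski-dense measure, removing atoms by a lacunary perturbation, and using laws with a simple record. The last one appears earlier, for another purpose, in \cite{FHTV}. Lemma \ref{lem:poly} is an effective form of a classical dimension count, which underlies Minkowski's theorem over function fields \cite{Mah} and the splitting of vector bundles on the projective line \cite{Gro}. In Theorem \ref{th:general}, arithmetic is replaced by Mozes' theorem on mixing of all orders \cite{Moz}. The use of mixing to build large Cantor sets is in the spirit of Kleinbock--Margulis \cite{KM}.

\section{Preliminaries on polynomial matrices}

This short section contains the deterministic input for Theorems \ref{th:as}--\ref{th:sublinear}, namely Lemma \ref{lem:key}.

We write $\|\cdot\|$ for the Euclidean norm and its operator norm, and $\sys(x)$ for the length of a shortest non-zero vector of $x\in X_d$. The function $\sys$ is bounded away from $0$ on compact sets. A rational lattice $x$ contains $b\Z^d$ for some integer $b\ge1$, so
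\begin{equation}\label{eq:rational}
\sys(gx)\le b\sys(g\Z^d)\qquad\text{for all }g\in\SL_d(\R).
\end{equation}
It will therefore suffice to bound $\sys(g\Z^d)$.

\begin{Def}[Size]
For $f\in\Z[z]$, let $|f|$ be the sum of the absolute values of its coefficients. For $v\in\Z[z]^d$ and $P\in\Mat_d(\Z[z])$, let $|v|=\sum_i|v_i|$ and $|P|=\max_i\sum_j|P_{ij}|$.
\end{Def}

The size of matrices is submultiplicative. We denote by $\adj P$ the adjugate of $P$.

\begin{Lem}\label{lem:poly}
Let $P\in\Mat_d(\Z[z])$ satisfy $\det P=cz^D$ with integers $c,D\ge1$, and let $B\ge|\adj P|$. There are $v,w\in\Z[z]^d$ such that
\[
v\ne0,\qquad Pw=cv,\qquad \deg v\le D/d,\qquad |v|\le(2B)^D .
\]
\end{Lem}

\begin{proof}
Consider the $\Q$-linear map $\Phi:v\mapsto(\adj P)v\bmod z^D$ on $\Q[z]^d$. It vanishes on $P\,\Q[z]^d$, which has codimension $\deg\det P=D$. The vectors of degree at most $D/d$ form a space of dimension $d(\lfloor D/d\rfloor+1)>D$, and the restriction of $\Phi$ to this space has rank $\rho\le D$.

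In monomial bases, this restriction is given by an integer matrix whose rows have $\ell^1$-norm at most $B$. Extract a $\rho\times(\rho+1)$ submatrix of rank $\rho$. Its rows come from rows that span the row space of the whole matrix. By Cramer's rule, its signed maximal minors, completed by zeros, form a non-zero integer vector $v$ with $\Phi(v)=0$. Each minor is at most $B^\rho$ in absolute value, so $|v|\le(D+1)B^D\le(2B)^D$.

Finally, $(\adj P)v=z^Dw$ for some $w\in\Z[z]^d$. Multiplying by $P$ gives $cv=Pw$.
\end{proof}

\begin{Def}[Letters]
For $L\in\Z$, put $a(L)=2^{-L}\diag(2^{dL},1,\dots,1)\in\SL_d(\Q)$. A \emph{letter} is either a matrix $a(L)$ with $L\ne0$, or an elementary matrix $I\pm E_{ij}$ with $i\ne j$. Its \emph{exponent} is $L$ in the first case and $0$ in the second.
\end{Def}

We have $a(L)^{-1}=a(-L)$ and $\log\|a(L)\|\le d|L|$. The elementary matrices generate $\SL_d(\Z)$, so any measure that charges all of them is Zariski-dense.

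\begin{Lem}\label{lem:key}
Let $g$ be a product of $n$ letters with exponents $L_1,\dots,L_n$, and let $\lambda\ge1$ be an integer. Write $L_i=q_i\lambda+r_i$ with $q_i,r_i\in\Z$, taking $q_i=r_i=0$ for elementary letters. Put
\[
Q=\sum_{i=1}^n|q_i|,\qquad R=\sum_{i=1}^n(1+|r_i|).
\]
If $d$ does not divide $\sum_iq_i$ and $\lambda\ge4d^3QR$, then $\sys(g\Z^d)\le2^{-\lambda/2}$.
\end{Lem}

\begin{proof}
Let $t=2^{d\lambda}$, and write $u^\pm=\max(\pm u,0)$. If the $i$-th letter is elementary, let $P_i$ be that constant matrix. Otherwise let
\[
P_i=\diag(\alpha_i,\beta_i,\dots,\beta_i),\qquad\alpha_i=2^{dr_i^+}z^{q_i^+},\quad\beta_i=2^{dr_i^-}z^{q_i^-}.
\]
Since $\alpha_i(t)/\beta_i(t)=2^{dL_i}$, the $i$-th letter is in both cases a positive multiple of $P_i(t)$. Let $P$ be the product of the $P_i$, in the same order as in $g$. Then $\det P=cz^D$, where $c$ is a positive integer and
\[
D=\sum_i\big(q_i^++(d-1)q_i^-\big)\equiv\sum_iq_i\not\equiv0\pmod d .
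\]
Thus $1\le D\le(d-1)Q$. As $\det g=1$, we have $g=(ct^D)^{-1/d}P(t)$.

Both $|\adj P_i|$ and $|\det P_i|$ are at most $2^{d^2(1+|r_i|)}$. Hence $|\adj P|$ and $c$ are at most $B:=2^{d^2R}$. Moreover,
\begin{equation}\label{eq:B}
\log_2\big(B(2B)^D\big)\le d^2R+(d-1)Q(d^2R+1)\le2d^3QR\le\lambda/2 .
\end{equation}

Let $v,w$ be given by Lemma \ref{lem:poly}. Because $d\nmid D$, we have $\deg v\le(D-1)/d$. By \eqref{eq:B}, the coefficients of $v$ are smaller than $t$ in absolute value. The lowest non-zero coefficient of an integer polynomial vanishing at $t$ is divisible by $t$, so $v(t)\ne0$. Therefore
\[
g\,w(t)=c^{1-1/d}\,t^{-D/d}\,v(t)
\]
is a non-zero vector of $g\Z^d$. Its norm is at most $B(2B)^Dt^{-1/d}\le2^{\lambda/2}2^{-\lambda}$.
\end{proof}

The hypotheses of Lemma \ref{lem:key} do not depend on the order of the letters. It will thus apply to left and right products at once.

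\begin{Rem}
Here is a small instance in which no factor dominates. Let $h=\diag(t,1)$ and $\gamma=\left(\begin{smallmatrix}1&1\\1&2\end{smallmatrix}\right)$. The matrix $h\gamma h\gamma h$ has determinant $t^3$ and sends $(1,1-t)$ to $(2t,4-t)$. After normalization, the associated lattice has a vector of length $O(t^{-1/2})$.
\end{Rem}

\section{Rational examples with controlled tails}

\subsection{Laws with sparse digits}

In this part we define a family of laws whose exponents have few non-zero digits in base $d$, placed at random. Each digit gives an independent chance to apply Lemma \ref{lem:key}. We estimate the probability that all these chances fail (Lemma \ref{lem:digits}), and deduce Theorems \ref{th:as} and \ref{th:law}.

Let $\mathbf m=(m_k)_{k\ge1}$ be a non-decreasing sequence of positive integers. Put
\[
M_k=16^{m_k},\qquad N_0=0,\qquad N_k=N_{k-1}+4^{m_k}M_k .
\]
For $1\le i\le m_k$, let $I_{k,i}$ be the set of $M_k$ consecutive integers starting at $N_k-4^{i-1}M_k$. These intervals are disjoint, lie strictly between $N_{k-1}$ and $N_k$, and move downwards as $i$ increases.

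\begin{Def}[Sparse digits]
Let $\mu_{\mathbf m}$ be the law of the following random letter. Draw a \emph{level} $k\ge0$ with probability $2^{-k-1}$. If $k=0$, take a uniformly distributed elementary matrix. If $k\ge1$, draw independently and uniformly a sign $\sigma$ and positions $\omega_i\in I_{k,i}$ for $1\le i\le m_k$, and take
\[
a\big(\sigma(d^{\omega_1}+\dots+d^{\omega_{m_k}})\big).
\]
\end{Def}

The measure $\mu_{\mathbf m}$ is symmetric and Zariski-dense. A letter $\gamma$ of level $k$ and exponent $L$ satisfies
\begin{equation}\label{eq:size}
1+|L|\le d^{N_k},\qquad\log\|\gamma\|\le d^{N_k+1},\qquad\text{and}\qquad N_k\le64^{m_k}k ,
\end{equation}
where the last inequality is for $k\ge1$. Let $\gamma_1,\gamma_2,\dots$ be independent letters drawn in this way, and let $k_n$ be the highest level among the first $n$ of them.

\begin{Lem}\label{lem:digits}
For each $k\ge1$ there is an event $\mathcal B_k$ of probability at most $6\cdot2^{-m_k^2}$ outside of which the following holds. For every $n$ with $k_n=k$, the product $g$ of $\gamma_1,\dots,\gamma_n$ in any order satisfies $\sys(g\Z^d)\le2^{-k}$.
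\end{Lem}

\begin{proof}
Write $m=m_k$, $M=M_k$ and $A=2^{m^2}$. Let $\tau$ be the time of the first letter of level greater than $k$. We let $\mathcal B_k$ be the union of three events:
\begin{enumerate}[label=(\alph*)]
\item more than $m^2$ letters of level $k$ occur before $\tau$;
\item the sum of $1+|L|$ over the letters of level less than $k$ occurring before $\tau$ exceeds $Ad^{N_{k-1}}$;
\item for every $i\le m$, two of the first $m^2$ letters of level $k$ in the infinite sequence have the same position $\omega_i$.
\end{enumerate}

A letter of level at least $k$ has level exactly $k$ with probability $1/2$, so (a) has probability at most $1/A$. For $l<k$, the expected number of letters of level $l$ before $\tau$ is $2^{k-l}$. Since $d^{N_{l+1}}\ge4d^{N_l}$, the sum in (b) has expectation at most
\[
\sum_{l<k}2^{k-l}d^{N_l}\le d^{N_{k-1}}\sum_{l<k}2^{k-l}4^{l-k+1}\le4d^{N_{k-1}} .
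\]
By Markov's inequality, (b) has probability at most $4/A$. Finally, the positions are independent for different $i$ and $m^4\le8^m$, so (c) has probability at most $(m^4/M)^m\le1/A$. This gives the bound on $\PP(\mathcal B_k)$.

Suppose now that $\mathcal B_k$ does not occur and that $k_n=k$. Then $n<\tau$, and the number of letters of level $k$ among $\gamma_1,\dots,\gamma_n$ is between $1$ and $m^2\le A$. Since (c) fails, there is an index $i$ for which their positions $\omega_i$ are pairwise distinct. Let $\omega$ be the smallest of these positions, and put $\lambda=d^\omega$ and $u=4^{i-1}$. Thus $\lambda\ge d^{N_k-uM}$.

We decompose each exponent as $L=q\lambda+r$. For a letter of level less than $k$ we take $q=0$ and $r=L$. For a letter of level $k$ we take
\[
q=\sigma\sum_{i'\le i}d^{\omega_{i'}-\omega},\qquad r=\sigma\sum_{i'>i}d^{\omega_{i'}} .
\]
All the powers $d^{\omega_{i'}-\omega}$ are integers, and over all the letters exactly one of them equals $1$. The sum of the $q$'s is therefore $\pm1$ modulo $d$.

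For a letter of level $k$ we have $|q|\le d^{uM}$ and $1+|r|\le d^{N_k-4uM+M}$. Since (b) fails and $N_{k-1}\le N_k-4uM$, the quantities of Lemma \ref{lem:key} satisfy
\[
Q\le Ad^{uM},\qquad R\le2Ad^{N_k-4uM+M}.
\]
Using $8d^3A^2\le d^{2m^2+6}\le d^M$ and $u\ge1$, we get
\[
4d^3QR\le d^{N_k-3uM+2M}\le d^{N_k-uM}\le\lambda .
\]
Lemma \ref{lem:key} gives $\sys(g\Z^d)\le2^{-\lambda/2}$, and $\lambda\ge d^{N_{k-1}+1}\ge2k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:as}]
Take $m_k=\lceil\sqrt{2\log_2(k+1)}\,\rceil$ and $\mu=\mu_{\mathbf m}$. Then $\PP(\mathcal B_k)\le6(k+1)^{-2}$, so almost surely only finitely many $\mathcal B_k$ occur. As $k_n\to\infty$ almost surely, transience from every rational lattice follows from Lemma \ref{lem:digits} and \eqref{eq:rational}.

Given a large $t$, let $k$ be the largest integer with $d^{N_k+1}\le t$. By \eqref{eq:size}, we have $\mu\{\log\|g\|>t\}\le2^{-k}$. Since $k\le N_k\le\log_2t$, we have $64^{m_{k+1}}\le\exp(C'\sqrt{\log\log t})$ for some constant $C'$. By maximality of $k$,
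\[
\log t<(N_{k+1}+1)\log d\le3k\exp\big(C'\sqrt{\log\log t}\big)\log d .
\]
This proves \eqref{eq:tail}. In particular $\mu\{\log\|g\|>e^l\}\le\exp(-l^{1-o(1)})$ as $l\to\infty$, while $\varphi_\theta(e^{l+1})\le\exp((l+2)^\theta)$. Summing over $l$ shows that the $\varphi_\theta$-moment is finite for $\theta<1$.
\end{proof}

\begin{Rem}\label{rem:pruitt}
Let $Z\ge0$ be an unbounded random variable and put $u_k=\PP(Z\le2^{k+1}\mid Z>2^k)$. Pruitt \cite{Pru} proved that the law of $Z$ has heavy records if and only if $\sum u_k^2<\infty$. In that case $u_k\to0$, and $\sum_{k<n}u_k=o(\sqrt n)$ by the Cauchy--Schwarz inequality. Hence $\PP(Z>2^n)=\exp(-o(\sqrt n))$, and $\varphi_{1/2}(Z)$ is not integrable.
\end{Rem}

\begin{proof}[Proof of Theorem \ref{th:law}]
Let $\mu=\mu_{\mathbf m}$, for the moment with arbitrary $\mathbf m$. For an integer $s\ge1$ and all large $n$,
\[
\PP(k_n>\log_2n+s)\le2^{-s},\qquad\PP(k_n<\log_2n-s)\le\Big(1-\frac{2^{s-1}}n\Big)^n\le2^{-s}.
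\]
At most $2s+1$ values of $k_n$ remain, and they tend to infinity with $n$. By Lemma \ref{lem:digits} and \eqref{eq:rational}, for all rational $x$ and all compact $K$,
\begin{equation}\label{eq:limsup}
\limsup_{n\to\infty}\mu^{*n}*\delta_x(K)\le2^{1-s}+6(2s+1)\lim_{k\to\infty}2^{-m_k^2}.
\end{equation}

(i) By the hypothesis on $\varphi$, there are integers $k(1)<k(2)<\cdots$ such that $\varphi(d^{64^mk+1})\le2^{k/2}$ whenever $k\ge k(m)$. Let $m_k=m$ for $k(m)\le k<k(m+1)$, and $m_k=1$ for $k<k(1)$. By \eqref{eq:size}, each level $k\ge k(1)$ contributes at most $2^{-k/2}$ to the $\varphi$-moment, which is therefore finite. Since $m_k\to\infty$, letting $s\to\infty$ in \eqref{eq:limsup} gives full escape of mass.

(ii) Let $m$ be the largest integer with $64^mp\log_2d\le1/2$, and take $m_k=m$ for all $k$. For $p$ small, $m\ge\frac15\log(1/p)$. By \eqref{eq:size}, the $L^p$-moment is at most $d\sum_k2^{-k/2}<\infty$. With $s=m^2$, the right-hand side of \eqref{eq:limsup} is at most $20m^22^{-m^2}$. For $p$ small, this is at most $\exp(-m^2/2)\le\exp(-(\log p)^2/50)$.
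\end{proof}

\subsection{Laws just below the first moment}

Here only a sparse sequence of time intervals has to be controlled, and one digit per letter is enough. The point is that the large steps used on an interval ending at time $T$ have exponent $O(T)$ and probability $O(1/T)$, with implied constants that are fixed before $T$ is chosen.

\begin{proof}[Proof of Theorem \ref{th:sublinear}]
Put $M_j=32^j$, $T_0=2$ and $\ell_0=0$. Suppose that $T_{j-1}$ and $\ell_{j-1}$ are defined, and let $c_j=4d^{2M_j+4}(1+\ell_{j-1})$. Choose a multiple $T_j$ of $2^j$ such that
\begin{equation}\label{eq:Tj}
T_j\ge8^jT_{j-1},\qquad\varphi(c_jT_j)\le8^{-j}T_j .
\end{equation}
To do so, take a large $t$ with $\varphi(t)\le8^{-j}t/(2c_j)$, and let $T_j$ be the largest multiple of $2^j$ not exceeding $t/c_j$. Then set
\[
\lambda_j=4d^{M_j+3}(1+\ell_{j-1})T_j,\qquad\ell_j=d^{M_j}\lambda_j,\qquad p_j=4^j/T_j .
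\]
We have $p_j\le2^{-j}/T_{j-1}$, so $\sum_{l>j}p_l\le2^{-j}/T_j$ for every $j\ge0$.

Let $\mu$ be the law of the following letter. With probability $p_j$ it has level $j\ge1$ and equals $a(\sigma\lambda_jd^\omega)$, where the sign $\sigma$ and $\omega\in\{0,\dots,M_j-1\}$ are independent and uniform. With the remaining probability, which is at least $1/2$, it is a uniform elementary matrix. Then $\mu$ is symmetric and Zariski-dense. A letter $\gamma$ of level $j$ has $|L|\le\ell_j$ and $\log\|\gamma\|\le d\ell_j=c_jT_j$. By \eqref{eq:Tj}, level $j$ contributes at most $2^{-j}$ to the $\varphi$-moment, which is thus finite.

Consider the following three events:
\begin{enumerate}[label=(\alph*)]
\item a letter of level greater than $j$ occurs by time $T_j$;
\item no letter of level $j$ occurs by time $2^{-j}T_j$;
\item two letters of level $j$ with the same $\omega$ occur by time $T_j$.
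\end{enumerate}
Their probabilities are at most $T_j\sum_{l>j}p_l$, $\exp(-2^j)$ and $T_j^2p_j^2/M_j$ respectively. Each of these is at most $2^{-j}$.

Suppose that none of them occurs, and let $2^{-j}T_j\le n\le T_j$. Put $\lambda=\lambda_jd^\omega$, where $\omega$ is the smallest value among the letters of level $j$ up to time $n$. Take $r=0$ for these letters and $q=0$ for all the others. The values of $\omega$ being distinct, the sum of the $q$'s is $\pm1$ modulo $d$, and $Q\le d^{M_j}$. Also $R\le(1+\ell_{j-1})T_j$, so $4d^3QR\le\lambda_j\le\lambda$. By Lemma \ref{lem:key}, with probability at least $1-3\cdot2^{-j}$,
\[
\sys(\gamma_n\cdots\gamma_1\Z^d)\le2^{-T_j}\qquad\text{for all }n\in[2^{-j}T_j,T_j].
\]
Both conclusions follow from \eqref{eq:rational} and the Borel--Cantelli lemma.
\end{proof}

\section{Examples for an arbitrary non-uniform lattice}

The rest of the paper proves Theorem \ref{th:general}. We keep its notation, and write $D=\dim X$.

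\subsection{Preliminaries}

We first pass to a quotient on which the action is mixing.

\begin{Lem}\label{lem:quotient}
There are a connected semisimple Lie group $G'$ with trivial center and no compact factor, an irreducible non-uniform lattice $\Lambda'<G'$, and a continuous surjective homomorphism $\pi:G\to G'$ with $\pi(\Lambda)\subset\Lambda'$.
\end{Lem}

\begin{proof}
Let $\mathfrak s$ be the quotient of the Lie algebra of $G$ by its largest amenable ideal, and let $G_1$ be the image of $G$ under the adjoint action on $\mathfrak s$. It is connected and semisimple, with trivial center and no compact factor. The image $\Lambda_1$ of $\Lambda$ is a lattice in $G_1$, and the fibration $X\to G_1/\Lambda_1$ has compact fibers (see \cite[\S6]{BQ} or \cite[Theorem 6.6]{BQ2}). Hence $\Lambda_1$ is non-uniform.

By \cite[Theorem 5.22]{Rag}, $G_1$ is a direct product of connected normal subgroups, each meeting $\Lambda_1$ in an irreducible lattice, and the product of these lattices has finite index in $\Lambda_1$. For one of the factors, say $G'$, the lattice $\Lambda_1\cap G'$ is non-uniform. The projection $\Lambda'$ of $\Lambda_1$ to $G'$ contains $\Lambda_1\cap G'$ with finite index, so it has the required properties.
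\end{proof}

Let $X'=G'/\Lambda'$, with Haar probability measure $\vol'$. We also write $\pi:X\to X'$ for the induced map, so that $\pi_*\vol=\vol'$. The action of $G'$ on $X'$ is mixing by the Howe--Moore theorem \cite{HM}. By Mozes' theorem \cite{Moz}, it is then mixing of all orders: for $f_0,\dots,f_l\in L^\infty(X')$,
\begin{equation}\label{eq:mozes}
\int\prod_{i=0}^lf_i(y_ix)\,d\vol'(x)\longrightarrow\prod_{i=0}^l\int f_i\,d\vol'
\end{equation}
as $y_iy_{i'}^{-1}\to\infty$ in $G'$ for all $i\ne i'$.

The next lemma says that one element of $G$ can push finitely many translates of a point out of a given compact set, for a definite proportion of points. It is essential that this proportion does not depend on the scale at which it is measured.

\begin{Lem}\label{lem:push}
Let $F\subset G$ be finite and $K\subset X$ compact. There is $c>0$ with the following property. For every finite family of Borel sets $B\subset X$, there is $h\in G$ such that the open set
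\[
V=\{x\in X:\ h\gamma x\notin K\text{ and }h^{-1}\gamma x\notin K\text{ for all }\gamma\in F\}
\]
satisfies $\vol(V\cap B)\ge c\vol(B)$ for every $B$ in the family.
\end{Lem}

\begin{proof}
Let $F'=\pi(F)$ and $U=X'\setminus\pi(K)$. As $X'$ is not compact, $\vol'(U)>0$. We view $G'$ as a group of automorphisms of its Lie algebra $\mathfrak g'$.

We claim that there is a non-zero nilpotent $Y\in\mathfrak g'$ with $gY\ne\pm Y$ for all $g\in F'F'^{-1}\setminus\{e\}$. Every simple ideal of $\mathfrak g'$ is non-compact, so there is a nilpotent $Y_0$ with a non-zero component in each of them. The orbit $G'Y_0$ spans an ideal, hence spans $\mathfrak g'$. If $g\ne e$, then $g\ne\pm\mathrm{id}$, since $-\mathrm{id}$ is not an automorphism of $\mathfrak g'$. For each sign, the equation $gyY_0=\pm yY_0$ therefore defines a proper analytic subset of the connected manifold $G'$. We take $Y=yY_0$, with $y$ outside these finitely many subsets.

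Put $u_t=\exp(t\ad Y)\in G'$. For signs $\sigma,\sigma'$ and $g\in F'F'^{-1}$, the map $t\mapsto u_{\sigma t}\,g\,u_{-\sigma't}$ is polynomial. Its derivative at $0$ is $\ad(\sigma Y-\sigma'gY)\,g$, which is non-zero unless $g=e$ and $\sigma=\sigma'$. Apart from this case, the map thus tends to infinity with $t$. So does $u_{\sigma t}\gamma$ for $\gamma\in F'$. Hence \eqref{eq:mozes} applies, as $t\to\infty$, to the family formed by $e$ and the $2|F'|$ elements $u_{\pm t}\gamma$ with $\gamma\in F'$.

Let $f_0\le1$ be the density of $\pi_*(\vol|_B)$ with respect to $\vol'$, and let the other functions be the indicator function of $U$. We obtain
\[
\vol\{x\in B:u_{\pm t}\gamma\,\pi(x)\in U\text{ for all }\gamma\in F'\text{ and both signs}\}\longrightarrow\vol(B)\vol'(U)^{2|F'|}.
\]
If $\pi(h)=u_t$, the set on the left is contained in $V\cap B$. The lemma follows by taking $t$ large, with $c=\frac12\vol'(U)^{2|F'|}$.
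\end{proof}

We also need a law with a simple record, as in \cite[Lemma 2.6]{FHTV} and \cite[\S4.3]{PS}.

\begin{Lem}\label{lem:record}
Let $J_1,J_2,\dots$ be independent non-negative integers with $\PP(J_l\ge j)=(j+1)^{-1/3}$. Almost surely, for all large $n$, the maximum of $J_1,\dots,J_n$ is at least $n^2$ and is attained only once.
\end{Lem}

\begin{proof}
The maximum is less than $n^2$ with probability at most $\exp(-n(n^2+1)^{-1/3})$. Since $\PP(J_l=j)\le j^{-4/3}$, the probability that two of $J_1,\dots,J_n$ share a value $j\ge n^2$ is at most $n^2\sum_{j\ge n^2}j^{-8/3}=O(n^{-4/3})$. Both bounds are summable in $n$.
\end{proof}

\subsection{Proof of Theorem \ref{th:general}}

The large steps $h_j$ and a Cantor set of starting points are built together. We choose $h_j^{\pm1}$ to send deep into the cusp every position that can be reached from the Cantor set by a short word in the earlier steps. By Lemma \ref{lem:push}, this costs a proportion of the Cantor set that is known in advance. We may therefore pay this cost at a scale so fine that $\mathcal H^\psi$ does not detect it.

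\begin{proof}[Proof of Theorem \ref{th:general}]
Fix the following data:
\begin{itemize}
\item compact sets $K_1\subset K_2\subset\cdots$ whose interiors cover $X$;
\item a dense sequence $(g_i)_{i\ge1}$ in $G$;
\item a one-parameter subgroup $(b_\theta)_{\theta\in\R}$ of $G$ which is injective on $[0,1]$;
\item a smooth embedding of $S_0=[0,1]^D$ in $X$, through which we regard $S_0$ as a subset of $X$.
\end{itemize}
On $S_0$, the measure $\vol$ is comparable to Lebesgue measure. A \emph{cube of generation $n$} is a closed dyadic subcube of $S_0$ of side $2^{-n}$. Put $\tau_0=1$ and $n_0=0$.

\smallskip
\emph{Step 1: the induction.} We construct, for $j\ge1$, an element $h_j\in G$, a number $\tau_j>0$, integers $s_j,n_j\ge1$, and a finite union of cubes $S_j\subset S_{j-1}$. Suppose that this has been done for all indices less than $j$. Let
\[
\Theta_j=\Big\{\sum_{1\le l<j}\epsilon_l\tau_l:\epsilon_l\in\{0,1\}\Big\}.
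\]
For $\eta\ge0$, let $F_j(\eta)$ be the set of products of at most $2j+1$ factors, each of one of the forms
\[
g_i^{\pm1}\ (i\le j),\qquad h_i^{\pm1}\ (i<j),\qquad b_\theta^{\pm1}\ (\operatorname{dist}(\theta,\Theta_j)\le\eta).
\]
The set $F_j=F_j(0)$ is finite and symmetric.

Apply Lemma \ref{lem:push} with $F=F_j$ and $K=F_jK_j$. It gives an integer $s_j\ge1$ such that, for any $n$, some $h\in G$ makes the set $V$ fill more than a fraction $2^{-s_j}$ of the Lebesgue measure of every cube of generation $n$. Put $\rho_j=2^{s_1+\dots+s_j}$. Choose $n_j$ larger than $n_{j-1}$ and than the generations of the cubes forming $S_{j-1}$, and so large that
\begin{equation}\label{eq:psi}
\psi(r)\ge j\rho_j\,r^D\qquad\text{for }r\le2^{-n_j}.
\end{equation}
Let $h_j$ and $V$ correspond to $n=n_j$. Since $V$ is open, inside each cube of generation $n_j$ contained in $S_{j-1}$ we can select finitely many smaller cubes, contained in $V$, that fill exactly a fraction $2^{-s_j}$ of it. Let $S_j$ be the union of all the selected cubes.

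Because $S_j\subset V$ and $F_j$ is symmetric, the compact set $F_j\{h_j,h_j^{-1}\}F_jS_j$ is disjoint from $K_j$. By continuity, we can choose $\tau_j\in(0,\tau_{j-1}/3]$ so small that
\begin{equation}\label{eq:avoid}
F_j(2\tau_j)\,\{h_j,h_j^{-1}\}\,F_j(2\tau_j)\,S_j\cap K_j=\emptyset .
\end{equation}
This completes the induction. We set $S_\infty=\bigcap_jS_j$ and $S=\bigcup_ig_iS_\infty$.

\smallskip
\emph{Step 2: the measure.} Draw independently an integer $J$ as in Lemma \ref{lem:record}, an integer $I\ge1$ with $\PP(I=i)=2^{-i}$, a uniform sign $\sigma$, and uniform digits $\epsilon_l\in\{0,1\}$ for $l\ge1$. Put $\theta=\sum_l\epsilon_l\tau_l$. Let $\xi=h_J$ if $J\ge1$, and $\xi=g_I$ if $J=0$. We define $\mu$ as the law of $(b_\theta\xi)^\sigma$.

This measure is symmetric. Since $\tau_l\le\tau_{l-1}/3$, distinct digit sequences give distinct values of $\theta\in[0,1/2]$, so $\mu$ has no atoms. Since $0$ lies in the support of the law of $\theta$, every $g_i$ lies in the support of $\mu$, which is therefore $G$. Note also that $\operatorname{dist}(\theta,\Theta_j)\le2\tau_j$ for every $j$.

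\smallskip
\emph{Step 3: divergence.} Let $\gamma_l=(b_{\theta_l}\xi_l)^{\sigma_l}$ be independent copies of this element, with associated integers $J_l$ and $I_l$. Almost surely, for all large $n$, the maximum $j=\max_{l\le n}J_l$ is at least $n$ and is attained once, by Lemma \ref{lem:record}. Moreover $\max_{l\le n}I_l\le n$ for all large $n$, because this fails with probability at most $n2^{-n}$.

For such $n$ and any $i\le n$, both $\gamma_n\cdots\gamma_1g_i$ and $\gamma_1\cdots\gamma_ng_i$ belong to $F_j(2\tau_j)\{h_j,h_j^{-1}\}F_j(2\tau_j)$. By \eqref{eq:avoid}, they map $S_\infty$ into the complement of $K_j\supset K_n$. This proves (i).

\smallskip
\emph{Step 4: the size of $S$.} Let $\nu_j=\rho_j\Leb|_{S_j}$. It is a probability measure, and $\nu_{j+1}$ agrees with $\nu_j$ on all cubes of generation at most $n_{j+1}$. Hence, for $l\ge j$,
\begin{equation}\label{eq:cubes}
\nu_l(Q)\le\rho_j2^{-nD}\qquad\text{for every cube $Q$ of generation }n\le n_{j+1}.
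\end{equation}
Let $\nu$ be a weak limit point of $(\nu_l)$. It is a probability measure on $S_\infty$.

Let $O\subset X$ be open and non-empty. By density of $(g_i)$, there is an $i$ such that $\nu'=(g_i)_*\nu$ gives positive mass to $O$, and hence to $S\cap O$. Let $W\subset X$ be a Borel set of diameter at most $r$, where $2^{-n_{j+1}}<r\le2^{-n_j}$ and $j\ge1$. Choose $n$ with $2^{-n}\le r<2^{-n+1}$, so that $n\le n_{j+1}$. The inverse of the embedding $[0,1]^D\to g_iS_0$ is Lipschitz. A neighborhood of $g_i^{-1}W\cap S_0$ in $S_0$ is thus covered by at most $C$ cubes of generation $n$, with $C$ independent of $W$ and $r$. By \eqref{eq:cubes} and \eqref{eq:psi},
\[
\nu'(W)\le C\rho_j\,r^D\le\frac Cj\,\psi(r).
\]
Consequently, every countable cover of $S\cap O$ by Borel sets $W_l$ of diameter at most $2^{-n_j}$ satisfies $\sum_l\psi(\operatorname{diam}W_l)\ge j\nu'(O)/C$. Letting $j\to\infty$ gives $\mathcal H^\psi(S\cap O)=\infty$, which is (ii).
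\end{proof}

\end{document}
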